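\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}

\newcommand{\R}{\mathbb{R}}
\newcommand{\sC}{{\mathsf C}}
\newcommand{\cU}{{\mathcal U}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\dsum}{\overrightarrow{\bigoplus}}
\DeclareMathOperator{\tr}{tr}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\title{The exact triangle removal lemma for tournament limits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine exactly how the density of cyclic triangles in a tournament limit can depend on its distance from transitivity. In particular we find the optimal function in the triangle removal lemma for tournaments, which was known up to a constant factor. Its graph has infinitely many pieces, and the extremal limits are precisely the direct sums of constant kernels whose weights are all equal, except for at most one smaller weight. We also find the largest distance from transitivity for each score function, and the smallest spectral radius for each distance. For monotone kernels we obtain the optimal removal function for cycles of every length.
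\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

A sequence of growing tournaments converges if the density of each fixed digraph in it converges. The limit can be described by a \emph{tournament kernel}, that is, a measurable function $W:[0,1]^2\to[0,1]$ with $W(x,y)+W(y,x)=1$. Building on work of Diaconis and Janson \cite{DJ}, Th\"ornblad \cite{Th} developed the structure theory of these objects. He decomposed every tournament limit as a direct sum of irreducible components interlaced with a transitive part. He also showed that the transitive limit is the only one in which the cyclic triangle $\sC_3$ has density zero.

The last statement raises a quantitative question: how far from transitive can a tournament be, if it has a given number of cyclic triangles? Let $c(G)$ be the number of cyclic triangles of a tournament $G$, and let $f(G)$ be the least number of edges whose reversal makes $G$ transitive. These are the two classical measures of inconsistency in paired comparisons, due to Kendall and Babington Smith \cite{KS} and to Slater \cite{Sl}, respectively. The first can be read off from the outdegrees. The second is the size of a minimum feedback arc set.

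A lower bound for $c(G)$ in terms of $f(G)$ is the tournament form of the triangle removal lemma \cite{RS}. For graphs, even the order of growth of the optimal bound is a long--standing problem. For tournaments on $n$ vertices, Fox and Sudakov \cite{FS} proved that $f(G)\geq \varepsilon n^2$ implies $c(G)\geq \varepsilon^2n^3/729$, and gave examples with $c(G)=3\varepsilon^2n^3$. Long \cite{Long} obtained structural information on tournaments with few triangles, and removal lemmas for other patterns were studied in \cite{FGSY}. In a related direction, Charon and Hudry \cite{CH} bounded $f(G)$ from above in terms of the outdegrees.

Our aim is to answer the question exactly. The ratio $f(G)/n^2$ extends to a parameter $\beta(W)\in[0,1/4]$ of tournament kernels, and $3c(G)/n^3$ extends to the density $t(\sC_3,W)$. If $\beta(W)>0$, write $4\beta(W)=mz^2+(1-mz)^2$, where $0<z\leq 1$ and $m=\lfloor 1/z\rfloor$. Our main result, Theorem \ref{thm:main}, states that
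\[
 t(\sC_3,W)\geq \frac{mz^3+(1-mz)^3}{8}.
\]
Equality holds if and only if $W$ is equivalent to a direct sum of constant kernels with weights $z,\dots,z,1-mz$, taken in any order. For finite tournaments it follows that $c(G)\geq 2f(G)^2/(3n)$, and the constant $2/3$ is best possible. We also find the sharp upper bound for $t(\sC_3,W)$, and with it the set of all pairs $(\beta(W),t(\sC_3,W))$; see Theorem \ref{thm:region}.

These direct sums have appeared before. Linial and Morgenstern \cite{LM} conjectured that they minimise the density of $4$--cycles for a given density of triangles; see \cite{CGKN,MT} for work on this problem. They also noted the resemblance to the graphs that minimise the triangle density for a given edge density, a minimum determined by Razborov \cite{Ra}. For the removal problem we turn this resemblance into a reduction. Every tournament $G$ has an Eulerian subgraph with at least $2f(G)$ edges. Replacing these edges by draws changes no score, and so does not change the triangle density. Razborov's theorem can then be applied to the undirected graph of the pairs that are not drawn.

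The paper is organised in the following way. Section 2 collects the background, and Section 3 contains the fact about finite tournaments just mentioned. In Section 4 we define $\beta$ and carry this fact over to kernels. The main theorem is proved in Section 5, and the description of the feasible region is completed in Section 6. In Section 7 we maximise $\beta$ for a given score function. Section 8 treats the spectral radius and longer cycles. For longer cycles we obtain the exact bound for monotone kernels, but only the correct exponent in general.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Preliminaries}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

All kernels are defined on $[0,1]$ with Lebesgue measure $\mu$, and identities between functions hold almost everywhere. For a function $X$ on $[0,1]^2$ we put $X^{\top}(x,y)=X(y,x)$, and we write $X(S\times S')$ for its integral over $S\times S'$. Let $\sC_k$ be the directed cycle of length $k$. If $F$ is a digraph without loops or opposite edges, then $t(F,G)=\hom(F,G)/v(G)^{v(F)}$ and
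\[
 t(F,W)=\int_{[0,1]^{v(F)}}\prod_{(i,j)\in E(F)}W(x_i,x_j)\prod_i dx_i .
\]
We write $G_n\to W$ if $v(G_n)\to\infty$ and $t(F,G_n)\to t(F,W)$ for every $F$. Two kernels are \emph{equivalent}, or represent the same tournament limit, if they have the same densities. Every sequence of tournaments of growing order has a subsequence that converges to a tournament kernel. Conversely, every tournament kernel $W$ is almost surely the limit of the $W$--random tournaments $G(n,W)$; see \cite{DJ,Th}.

Let $G$ be a tournament on $\{1,\dots,n\}$, and divide $[0,1]$ into intervals $I_1,\dots,I_n$ of equal length. The kernel $W_G$ equals $1$ on $I_i\times I_j$ if $(i,j)\in E(G)$, equals $1/2$ on each $I_i\times I_i$, and is $0$ elsewhere. Expanding the trace of the third power of the corresponding matrix gives
\begin{equation}\label{eq:tWG}
 8\,t(\sC_3,W_G)=\frac{24c(G)+n}{n^3}.
\end{equation}
The \emph{cut norm} is $\|X\|_\square=\sup_{S,S'}|X(S\times S')|$. The \emph{cut distance} $\delta_\square(W,W')$ is the infimum of $\|W^\varphi-W'\|_\square$ over measure--preserving bijections $\varphi$, where $W^\varphi(x,y)=W(\varphi(x),\varphi(y))$. We use the standard fact that $G_n\to W$ implies $\delta_\square(W_{G_n},W)\to0$; see \cite[Chapter 11]{Lo}, and \cite[Section 2]{GKLPS} for the directed setting.

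The \emph{score function} of $W$ is $s_W(x)=\int W(x,y)\,dy$. It determines the triangle density through the formula
\begin{equation}\label{eq:score}
 t(\sC_3,W)=\frac12-\frac32\int s_W(x)^2\,dx .
\end{equation}
Moreover, $t(\sC_3,W)=0$ if and only if $W$ is equivalent to the transitive kernel $W_T(x,y)=\one_{\{x\leq y\}}$. Both facts can be found in \cite[Section 5]{Th}.

We only need finite direct sums. Given positive weights $\alpha_1,\dots,\alpha_q$ with sum $1$, divide $[0,1]$ into consecutive intervals $S_1,\dots,S_q$ of these lengths. The kernel $\dsum\alpha_iW_i$ is a rescaled copy of $W_i$ on $S_i\times S_i$, and it equals $1$ on $S_i\times S_j$ for $i<j$.

\begin{definition}
For $0<z\leq1$ and $m=\lfloor1/z\rfloor$, let $\cU_z$ be the set of direct sums of copies of the constant kernel $1/2$ whose weights, in some order, are $z$ (taken $m$ times) and $1-mz$ (omitted if it is zero). Let $\cU_0=\{W_T\}$. For $k\geq2$ put
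\[
 p_k(z)=mz^k+(1-mz)^k,\qquad p_k(0)=0,\qquad g_k=p_k\circ p_2^{-1}.
\]
\end{definition}

Each $p_k$, and hence each $g_k$, is a strictly increasing continuous bijection of $[0,1]$. Jensen's inequality gives $g_k(\rho)\geq\rho^{k-1}$, with equality when $1/\rho$ is an integer. Every $U\in\cU_z$ has $t(\sC_k,U)=2^{-k}p_k(z)$ for $k\geq3$.

The complete multipartite graphon with parts of measures $\alpha_i$ has edge density $1-\sum\alpha_i^2$ and triangle density $1-3\sum\alpha_i^2+2\sum\alpha_i^3$. Razborov's theorem says that the parts $z,\dots,z,1-mz$ give the least triangle density among all graphons of the same edge density. We state it in terms of the complement.

\begin{theorem}[Razborov \cite{Ra}]\label{thm:raz}
Let $H:[0,1]^2\to[0,1]$ be symmetric and measurable, and let $\rho=\iint H$. Then
\[
 \iiint (1-H(x,y))(1-H(y,w))(1-H(w,x))\,dx\,dy\,dw\geq 1-3\rho+2g_3(\rho).
\]
\end{theorem}

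For probability vectors, the inequality in the next lemma is a case of a theorem of Ma and Tang \cite{MT}, which answers a question from \cite{LM}. We include a proof because we need the case of equality when the sum may be less than $1$.

\begin{lemma}\label{lem:power}
Let $k\geq3$ and $\alpha_1\geq\alpha_2\geq\dots\geq0$. Suppose that $\sum\alpha_i\leq1$ and $\sum\alpha_i^2=p_2(z)>0$. Then $\sum\alpha_i^k\geq p_k(z)$, with equality only for the sequence $(z,\dots,z,1-mz,0,\dots)$.
\end{lemma}

\begin{proof}
Since $\alpha_i\leq1/i$, the admissible sequences form a compact set under pointwise convergence, and $\sum\alpha_i^k$ is continuous on it. Take a minimiser. Its sum is $1$, since otherwise we could replace $\alpha_1$ by the two entries $(\alpha_1^2-\varepsilon^2)^{1/2}$ and $\varepsilon$, which lowers $\sum\alpha_i^k$.

Suppose that the minimiser has three entries $a>b\geq c>0$. For small $\varepsilon>0$ the polynomial $(X-a)(X-b)(X-c)+\varepsilon$ has three positive roots. Replacing $a,b,c$ by these roots keeps the elementary symmetric functions $e_1,e_2$ fixed and lowers $e_3$. We have
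\[
 \frac{\partial}{\partial e_3}\sum_{j\geq1}\frac{a^j+b^j+c^j}{j}X^j
 =-\frac{\partial}{\partial e_3}\log(1-e_1X+e_2X^2-e_3X^3)
 =\frac{X^3}{(1-aX)(1-bX)(1-cX)},
\]
and the coefficient of $X^k$ on the right is positive. So the replacement lowers $\sum\alpha_i^k$, a contradiction. Hence all positive entries, except possibly the last, equal $\alpha_1$. It follows that $p_2(\alpha_1)=p_2(z)$, and so $\alpha_1=z$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Eulerian subgraphs of tournaments}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

An edge $(x,y)$ is \emph{backward} in a linear ordering of $V(G)$ if $y$ comes before $x$. Thus $f(G)$ is the least number of backward edges in an ordering. A set $D\subseteq E(G)$ is \emph{Eulerian} if every vertex has equal indegree and outdegree in $D$. We do not require $D$ to be connected.

The levels in the following proof come from the duality theorem for circulations. Gupte et al.\ \cite{Gupte} used this duality between Eulerian subgraphs and integer rankings to measure hierarchy in networks.

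\begin{lemma}\label{lem:finite}
Every tournament $G$ has an Eulerian set of at least $2f(G)$ edges.
\end{lemma}

\begin{proof}
Let $D$ be a largest Eulerian set. Form $G'$ from $G$ by reversing the edges of $D$. Give the reversed edges length $1$ and all other edges length $-1$. Suppose that $G'$ has a directed cycle of negative length. Adding its unreversed edges to $D$, and removing from $D$ the originals of its reversed edges, gives a larger Eulerian set. So there is no such cycle.

We may therefore define an integer $\ell(x)$ by letting $-\ell(x)$ be the least length of a walk in $G'$ that ends at $x$, the trivial walk included. Extending a shortest walk by one edge shows that
\[
 \ell(y)-\ell(x)\geq1\ \text{ for }(x,y)\in E(G)\setminus D,\qquad
 \ell(y)-\ell(x)\leq1\ \text{ for }(x,y)\in D.
\]
Order the vertices by increasing $\ell$, breaking ties uniformly at random. No edge outside $D$ is backward. An edge $(x,y)\in D$ is backward with probability $0$, $1/2$ or $1$, according as $\ell(y)-\ell(x)$ is $1$, $0$ or negative. In each case this probability is at most $(1+\ell(x)-\ell(y))/2$. Since $D$ is Eulerian, $\sum_{(x,y)\in D}(\ell(x)-\ell(y))=0$. The expected number of backward edges is therefore at most $|D|/2$.
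\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Distance from transitivity for kernels and limits}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

In this section we extend the parameter $f$ and Lemma \ref{lem:finite} to tournament kernels.

\begin{definition}
An \emph{ordering} is an injective measurable map $h:[0,1]\to\R$. The \emph{distance from transitivity} of a tournament kernel $W$ is
\[
 \beta(W)=\inf_h\iint_{\{h(x)>h(y)\}}W(x,y)\,dx\,dy,
\]
where the infimum is over all orderings. We call the integral the \emph{cost} of $h$.
\end{definition}

As an infimum of linear functions, $\beta$ is concave. The \emph{rank} of an ordering $h$ is the function $r(x)=\mu\{y:h(y)<h(x)\}$. Since the law of $h$ has no atoms, $r$ is uniformly distributed on $[0,1]$, and the conditions $h(x)>h(y)$ and $r(x)>r(y)$ agree almost everywhere.

\begin{lemma}\label{lem:beta}
The parameter $\beta$ has the following properties.
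\begin{enumerate}[(i)]
\item If $G$ has $n$ vertices, then $4\beta(W_G)=(4f(G)+n)/n^2$.
\item If $G_n\to W$, then $f(G_n)/v(G_n)^2\to\beta(W)$. In particular, $\beta(W)$ depends only on the tournament limit represented by $W$.
\item $\beta(W)\leq1/4$, with equality if and only if $W=1/2$.
\item $\beta\big(\dsum\alpha_iW_i\big)=\sum\alpha_i^2\beta(W_i)$. In particular, $4\beta(U)=p_2(z)$ for $U\in\cU_z$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The squares $I_i\times I_i$ contribute $1/(4n)$ in total to the cost of any ordering $h$. Choose $X_i\in I_i$ uniformly and independently, and order $V(G)$ by the values $h(X_i)$. The remaining cost is $n^{-2}$ times the expected number of backward edges. This is at least $f(G)/n^2$, with equality for a suitable $h$.

(ii) For a partition of $[0,1]$ into measurable sets $S_1,\dots,S_q$, put
\[
 B(S_1,\dots,S_q)=\sum_{i>j}W(S_i\times S_j)+\frac14\sum_i\mu(S_i)^2 ,
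\]
and let $\beta_q(W)$ be the infimum over all such partitions. On $S_i$, the natural ordering and its reverse have costs adding up to $\mu(S_i)^2/2$. Using the cheaper one on each part shows that $\beta\leq\beta_q$. Cutting an ordering into $q$ consecutive parts of equal measure shows that $\beta_q\leq\beta+1/(4q)$. Also $|\beta_q(W)-\beta_q(W')|\leq q^2\delta_\square(W,W')$. Hence $\beta$ is continuous in the cut distance, and the claim follows from (i).

(iii) Put $A=W-W^\top$, so that $B(S_1,\dots,S_q)=\frac14-\frac12\sum_{i<j}A(S_i\times S_j)$. Let $S,S'$ be disjoint, and let $S''$ be the complement of their union. Averaging over the partitions $(S,S',S'')$ and $(S'',S,S')$ gives
\[
 \beta(W)\leq\tfrac14-\tfrac12A(S\times S').
\]
Exchanging $S$ and $S'$ changes the sign of the last term. So $\beta(W)\leq1/4$, and equality forces $A(S\times S')=0$ for all disjoint $S,S'$, which means that $A=0$. Conversely, if $W=1/2$ then every ordering has cost $1/4$.

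(iv) An ordering restricts to an ordering of each summand, which gives the lower bound. Concatenating orderings of the summands gives the upper bound.
\end{proof}

\begin{lemma}\label{lem:euler}
For every tournament kernel $W$ there is a measurable function $D$ with $0\leq D\leq W$ such that
\[
 \int D(x,y)\,dy=\int D(y,x)\,dy\ \text{ for almost every }x,\qquad \iint D\geq2\beta(W).
\]
\end{lemma}

\begin{proof}
Take $G_n\to W$, and measure--preserving bijections $\varphi_n$ such that $W_n=W_{G_n}^{\varphi_n}$ satisfies $\|W_n-W\|_\square\to0$. Apply Lemma \ref{lem:finite} to $G_n$, and let $D_n$ be the step function of the resulting Eulerian set, composed with $\varphi_n$ in both variables. For all measurable $S,S'$ we have
\[
 0\leq D_n(S\times S')\leq W_n(S\times S'),\qquad D_n(S\times[0,1])=D_n([0,1]\times S),
\]
and $\iint D_n\geq2f(G_n)/v(G_n)^2$. A subsequence of $(D_n)$ converges weakly in $L^2$ to some $D$. By Lemma \ref{lem:beta}(ii), the three relations pass to the limit and give the required properties.
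\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Kernels with few cyclic triangles}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

We now prove the main theorem. For bounded functions on $[0,1]^2$, write
\[
 \langle X,Y,Z\rangle=\iiint X(x,y)Y(y,w)Z(w,x)\,dx\,dy\,dw .
\]
This form is invariant under cyclic shifts, and $t(\sC_3,W)=\langle W,W,W\rangle$. For the case of equality we need the kernel version of a familiar fact: a graph with no induced path on three vertices is a disjoint union of cliques.

\begin{lemma}\label{lem:cliques}
Let $H:[0,1]^2\to[0,1]$ be symmetric and measurable, with $\langle1-H,H,H\rangle=0$. Then there are at most countably many disjoint sets $S_i$ of positive measure such that $H=\sum_i\one_{S_i\times S_i}$.
\end{lemma}

\begin{proof}
Let $N_x=\{w:H(x,w)>0\}$, and identify sets that differ by a null set. For almost every pair $(x,y)$ with $H(x,y)>0$, the hypothesis gives $H(x,\cdot)=1$ on $N_y$ and $H(y,\cdot)=1$ on $N_x$. Hence $N_x=N_y$, and both rows equal the indicator of this set.

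So there is a set of $x$ of full measure for which $H(y,\cdot)=\one_{N_x}$ for almost every $y\in N_x$. For two such points $x,x'$, the sets $N_x$ and $N_{x'}$ are equal or disjoint. Let $S_1,S_2,\dots$ be the distinct sets of positive measure that arise in this way. Then $H(y,\cdot)=\one_{S_i}$ for almost every $y\in S_i$. Finally, almost every row of $H$ vanishes outside $\bigcup_i S_i$, and by symmetry so does almost every column.
\end{proof}

\begin{theorem}\label{thm:main}
Every tournament kernel $W$ satisfies
\begin{equation}\label{eq:main}
 t(\sC_3,W)\geq\tfrac18\,g_3(4\beta(W)).
\end{equation}
Furthermore, the following statements are equivalent.
\begin{enumerate}[(i)]
\item Equality holds in \eqref{eq:main}.
\item $W$ is equivalent to a kernel in $\cU_z$, where $p_2(z)=4\beta(W)$.
\end{enumerate}
\end{theorem}

\begin{proof}
Take $D$ from Lemma \ref{lem:euler}, and put
\[
 H=D+D^\top,\qquad R=W-D,\qquad \rho=\iint H .
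\]
Then $H$ is symmetric, $H$ and $R$ are non--negative, $R+R^\top+H=1$, and $\rho\geq4\beta(W)$. The function
\begin{equation}\label{eq:draws}
 W'=R+\tfrac12H=W-\tfrac12(D-D^\top)
\end{equation}
is a tournament kernel with the same score function as $W$. By \eqref{eq:score} it has the same triangle density, so
\[
 8\,t(\sC_3,W)=\langle H,H,H\rangle+6\langle R,H,H\rangle+12\langle R,R,H\rangle+8\langle R,R,R\rangle .
\]
Write $P=\langle1,H,H\rangle$ and $K=\langle H,H,H\rangle$. Since $H$ is symmetric, $\langle R,H,H\rangle=\langle R^\top,H,H\rangle$. Hence $2\langle R,H,H\rangle=\langle1-H,H,H\rangle=P-K$, and we obtain
\begin{equation}\label{eq:identity}
 8\,t(\sC_3,W)=\frac{3P-K}{2}+\frac32(P-K)+12\langle R,R,H\rangle+8\langle R,R,R\rangle .
\end{equation}
The last three terms are non--negative. The integral in Theorem \ref{thm:raz} equals $1-3\rho+3P-K$, so the first term is at least $g_3(\rho)\geq g_3(4\beta(W))$. This proves \eqref{eq:main}.

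(ii) $\Longrightarrow$ (i). A kernel in $\cU_z$ has triangle density $p_3(z)/8=g_3(p_2(z))/8$.

(i) $\Longrightarrow$ (ii). If $\beta(W)=0$, then $t(\sC_3,W)=0$ and $W$ is equivalent to $W_T$. Suppose that $\beta(W)>0$. Since $g_3$ is strictly increasing, \eqref{eq:identity} gives
\[
 \rho=p_2(z),\qquad P=K=p_3(z),\qquad \langle R,R,H\rangle=\langle R,R,R\rangle=0 .
\]
By Lemma \ref{lem:cliques}, $H=\sum_i\one_{S_i\times S_i}$. The measures $\alpha_i=\mu(S_i)$ satisfy $\sum\alpha_i^2=p_2(z)$ and $\sum\alpha_i^3=p_3(z)$. By Lemma \ref{lem:power} they are the weights in the definition of $\cU_z$. In particular the sets $S_i$ form a finite partition of $[0,1]$.

Let $i\neq j$. On $S_i\times S_j$ and $S_j\times S_i$ we have $H=0$, and so $R=W$. From $\langle R,R,H\rangle=0$ we get
\[
 \int_{S_i}W(x,y)\,dx\cdot\int_{S_i}(1-W(w,y))\,dw=0\qquad\text{for almost every }y\in S_j .
\]
Thus on $S_i\times S_j$ the kernel $W(x,y)$ is a $\{0,1\}$--valued function of $y$ alone. Exchanging the roles of $i$ and $j$ shows that it is also a function of $x$ alone. It is therefore constant. These constants define a tournament on the parts, which has no cyclic triangle because $\langle R,R,R\rangle=0$. This tournament is transitive, so after renumbering the parts, $W$ is equivalent to a direct sum $\dsum\alpha_iW_i$. By Lemma \ref{lem:beta}(iv),
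\[
 \sum_i\alpha_i^2\beta(W_i)=\beta(W)=\frac14\sum_i\alpha_i^2 .
\]
Lemma \ref{lem:beta}(iii) now shows that $W_i=1/2$ for every $i$.
\end{proof}

Fox and Sudakov \cite{FS} let $F(n,t)$ be the largest value of $f(G)$ over tournaments with $n$ vertices and at most $t$ cyclic triangles, and proved that $F(n,t)\leq27\sqrt{nt}$. Theorem \ref{thm:main} determines this function up to $o(n^2)$, and it describes the tournaments that are nearly extremal.

\begin{corollary}\label{cor:finite}
The following statements hold.
\begin{enumerate}[(i)]
\item Every tournament $G$ on $n$ vertices satisfies
\[
 c(G)\geq\frac{2f(G)^2}{3n}+\frac{f(G)}{3}.
\]
In particular $F(n,t)\leq\sqrt{3nt/2}$.
\item For $0\leq\tau\leq1/24$ we have $F(n,\tau n^3)/n^2\to\frac14g_3^{-1}(24\tau)$ as $n\to\infty$.
\item For every $\varepsilon>0$ there is $\delta>0$ with the following property. If $G$ has $n\geq1/\delta$ vertices and $24c(G)/n^3\leq g_3(4f(G)/n^2)+\delta$, then $\delta_\square(W_G,U)<\varepsilon$ for some $U\in\bigcup_z\cU_z$.
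\end{enumerate}
\end{corollary}

\begin{proof}
(i) Apply \eqref{eq:main} to $W_G$, and use \eqref{eq:tWG}, Lemma \ref{lem:beta}(i) and $g_3(\rho)\geq\rho^2$. This gives $24c(G)+n\geq(4f(G)+n)^2/n$, which is the claim.

(ii) The upper bound follows by applying \eqref{eq:main} to $W_G$. For the lower bound we may assume that $\tau>0$. Take $U\in\cU_z$ with $p_3(z)<24\tau$. Almost surely, $G(n,U)$ has fewer than $\tau n^3$ cyclic triangles for all large $n$, and $f(G(n,U))/n^2\to p_2(z)/4$. Now let $p_3(z)$ increase to $24\tau$.

(iii) Otherwise there is a sequence of counterexamples with $\delta\to0$. A subsequence converges to a kernel with equality in \eqref{eq:main}, and hence to some $U\in\cU_z$. Its cut distance to $U$ then tends to zero, a contradiction.
\end{proof}

Taking $24\tau=1/m^2$ in (ii) shows that the bound in (i) is asymptotically attained at $f(G)/n^2=1/(4m)$, for every integer $m\geq1$.

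%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Kernels with many cyclic triangles}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

The opposite extremal problem is more elementary. For $0\leq a\leq1/2$, let $V_a$ be obtained from $W_T$ by reversing all pairs at distance more than $1-a$. That is, $V_a$ is the indicator of the set
\[
 \{(x,y):0<y-x<1-a\}\cup\{(x,y):x-y>1-a\}.
\]
The kernel $V_{1/2}$ is known as the carousel, and its score function is constant. Put
\[
 u(b)=\begin{cases}3b-2(2b)^{3/2},&0\leq b\leq1/8,\\ 1/8,&1/8\leq b\leq1/4.\end{cases}
\]
This function is continuous, and it is strictly increasing on $[0,1/8]$. The next theorem extends the known fact that a regular tournament has $f(G)\geq(1/8-o(1))n^2$; see for instance \cite{HMSSY}.

\begin{theorem}\label{thm:upper}
Every tournament kernel satisfies $t(\sC_3,W)\leq u(\beta(W))$. If $\beta(W)\leq1/8$, then equality holds if and only if $W$ is equivalent to $V_a$ with $a=\sqrt{2\beta(W)}$. If $\beta(W)\geq1/8$, then equality holds if and only if $s_W=1/2$. Moreover, $\beta(V_a)=a^2/2$ for all $0\leq a\leq 1/2$.
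\end{theorem}

\begin{proof}
Since $\int s_W=1/2$, formula \eqref{eq:score} gives $t(\sC_3,W)\leq1/8$, with equality exactly when $s_W=1/2$. We may therefore assume that $\beta:=\beta(W)\leq1/8$. Let $a=\sqrt{2\beta}$.

Take an ordering with rank $r$ and cost $b$. Put
\[
 Y(x,y)=W(x,y)\one_{\{r(x)>r(y)\}},\qquad \Delta(x)=\int (Y(x,y)-Y(y,x))\,dy .
\]
Then $s_W=1-r+\Delta$ and $\int\Delta=0$, so \eqref{eq:score} gives $t(\sC_3,W)=3\int r\Delta-\frac32\int\Delta^2$. Write $r=\bar r+e$, where $\bar r=\min\{\max\{r,a\},1-a\}$. We have $\int e^2=2a^3/3$ and
\[
 \int\bar r\Delta=\iint Y(x,y)(\bar r(x)-\bar r(y))\,dx\,dy\leq(1-2a)b .
\]
Completing the square yields
\begin{equation}\label{eq:upper}
 t(\sC_3,W)\leq3(1-2a)b+a^3-\frac32\int(\Delta-e)^2 .
\end{equation}
Letting $b\to\beta$ gives $t(\sC_3,W)\leq3\beta-2a^3=u(\beta)$.

Now consider $V_a$, for any $0\leq a\leq1/2$, with the ordering $h(x)=x$. Here $b=a^2/2$ and $\Delta=e$, and $\bar r(x)-\bar r(y)=1-2a$ wherever $Y>0$. The same computation therefore gives $t(\sC_3,V_a)=u(a^2/2)$. Since $\beta(V_a)\leq a^2/2$ and $u$ is strictly increasing on $[0,1/8]$, the bound just proved forces $\beta(V_a)=a^2/2$.

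It remains to prove uniqueness. Suppose that $t(\sC_3,W)=u(\beta)$. The case $\beta=0$ is the characterisation of $W_T$, so let $a=\sqrt{2\beta}>0$. Take a sequence of orderings with $b\to\beta$. By \eqref{eq:upper}, $\int(\Delta-e)^2\to0$. Put
\[
 \Phi=\{(x,y):r(x)-r(y)>1-a\},\qquad \xi(x,y)=e(x)-e(y)-a .
\]
If $r(x)>1-a$ and $r(y)<a$, then $\xi=r(x)-r(y)-(1-a)$. For almost all other pairs, one of $e(x)$ and $-e(y)$ is non--positive and the other is less than $a$. Thus $\xi>0$ on $\Phi$ and $\xi<0$ off $\Phi$, and so
\[
 \iint|\one_\Phi-Y|\,|\xi|=\iint(\one_\Phi-Y)\,\xi=\int e(e-\Delta)+a(b-\beta)\to0 .
\]
The law of $\xi$ does not depend on the ordering and has no atom at $0$. It follows that $\|\one_\Phi-Y\|_1\to0$. In other words, the kernels $V_a(r(x),r(y))$ converge to $W$ in $L^1$. Each of them has the same densities as $V_a$, and hence so does $W$.
\end{proof}

We can now describe all possible pairs.

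\begin{theorem}\label{thm:region}
There is a tournament kernel $W$ with $\beta(W)=b$ and $t(\sC_3,W)=t$ if and only if
\[
 0\leq b\leq\tfrac14\qquad\text{and}\qquad\tfrac18\,g_3(4b)\leq t\leq u(b).
\]
\end{theorem}

\begin{proof}
Necessity follows from Lemma \ref{lem:beta} and Theorems \ref{thm:main} and \ref{thm:upper}. For sufficiency, call a kernel \emph{sorted} if the ordering $h(x)=x$ attains the infimum defining $\beta$. The cost of this ordering is linear in the kernel, and $\beta$ is concave. Hence the sorted kernels form a convex set, on which $\beta$ is affine. This set contains every $\cU_z$ and every $V_a$.

Fix $b$. The lower bound for $t$ is attained by a sorted kernel $U\in\cU_z$ with $\beta(U)=b$. The upper bound is attained by a sorted kernel $V$ with $\beta(V)=b$. Indeed, if $b\leq1/8$ we take $V=V_{\sqrt{2b}}$, and otherwise we take a suitable convex combination of $V_{1/2}$ and the constant kernel. On the segment from $U$ to $V$, the parameter $\beta$ equals $b$ and the triangle density is continuous. So every intermediate value of $t$ occurs.
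\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Kernels with a given score function}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

By \eqref{eq:score}, Theorem \ref{thm:main} is the best upper bound for $\beta(W)$ in terms of the second moment of $s_W$. The same construction gives the best bound in terms of the whole score function. If $2\min\{U,U^\top\}$ is read as the probability of a draw, then the answer is half the largest number of drawn games that is compatible with the scores.

\begin{theorem}\label{thm:scores}
Let $s$ be the score function of a tournament kernel. The following three numbers are equal, where $W$ and $U$ range over tournament kernels.
\begin{enumerate}[(i)]
\item $\max\{\beta(W):s_W=s\}$.
\item $\frac12\max\{\iint\min\{U,U^\top\}:s_U=s\}$.
\item $\frac14\inf_{\phi\in L^2}\big(\iint\max\{1,|\phi(x)-\phi(y)|\}\,dx\,dy-2\int\phi\,(2s-1)\big)$.
\end{enumerate}
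\end{theorem}

\begin{proof}
The functions $A=U-U^\top$ are the antisymmetric functions with $|A|\leq1$. They form a convex and weakly compact subset of $L^2$, and $\min\{U,U^\top\}=(1-|A|)/2$. Consider
\[
 L(A,\phi)=\iint\big(1-|A(x,y)|+A(x,y)(\phi(x)-\phi(y))\big)\,dx\,dy-2\int\phi\,(2s-1).
\]
It is concave and weakly upper semicontinuous in $A$, and it is affine and continuous in $\phi$. The infimum over $\phi$ is $\iint(1-|A|)$ if $s_U=s$, and $-\infty$ otherwise. The maximum over $A$ can be taken pointwise, and equals the expression in brackets in (iii). By the minimax theorem, the maximum in (ii) is attained and the numbers in (ii) and (iii) agree.

Every ordering has cost at least $\frac12\iint\min\{U,U^\top\}$ for $U$. So for a maximiser $U$ in (ii), the value $\beta(U)$ is at least the number in (ii). Conversely, let $s_W=s$. The kernel $W'$ in \eqref{eq:draws} has score function $s$, and $\frac12\iint\min\{W',W'^\top\}\geq\frac14\iint H\geq\beta(W)$.
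\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Longer cycles}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

We conjecture that the same direct sums are extremal for every cycle, that is, that
\begin{equation}\label{eq:conj}
 t(\sC_k,W)\geq2^{-k}g_k(4\beta(W))\qquad\text{for all }k\geq3 .
\end{equation}
We do not prove this in general when $k\geq4$. In this section we prove its spectral counterpart, its restriction to monotone kernels, and a bound of the same order in $\beta$.

Let $\lambda(W)$ be the spectral radius of the integral operator with kernel $W$. Greb\'ik et al.\ \cite{GKLPS} showed that $t(\sC_k,W)$ is the sum of the $k$th powers of the eigenvalues, so $\lambda(W)$ governs the densities of long cycles. They also showed that spectra converge in the Hausdorff sense along convergent sequences. In particular, $G_n\to W$ implies $\lambda(W_{G_n})\to\lambda(W)$.

\begin{theorem}\label{thm:spectral}
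If $4\beta(W)=p_2(z)$, then $\lambda(W)\geq z/2$. Equality holds for the kernels in $\cU_z$.
\end{theorem}

\begin{proof}
We combine Theorem \ref{thm:main} with an eigenvalue estimate from \cite{CGKN,MT}. Let $G$ have $n$ vertices and adjacency matrix $A_G$, and put $M=(2A_G+I)/n$. The matrix $M+M^\top$ is positive semidefinite and $\tr M=1$. So the eigenvalues $a_j+ib_j$ of $M$ satisfy $a_j\geq0$ and $\sum a_j=1$. The spectral radius of $M$ is $2\lambda(W_G)$. By the Perron--Frobenius theorem it is an eigenvalue, and so it is at most $1$. Since $a_j\leq2\lambda(W_G)$, convexity gives
\[
 8\,t(\sC_3,W_G)=\sum_j(a_j^3-3a_jb_j^2)\leq\sum_ja_j^3\leq p_3(2\lambda(W_G)).
\]
Passing to the limit and using \eqref{eq:main}, we get $p_3(2\lambda(W))\geq8\,t(\sC_3,W)\geq p_3(z)$, as required. For $z>0$, a kernel in $\cU_z$ is block triangular, and its non--zero eigenvalues are half its weights. The kernel $W_T$ gives a Volterra operator, so $\lambda(W_T)=0$.
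\end{proof}

A tournament kernel is \emph{monotone} if $W(x,y)$ is non--increasing in $x$ and non--decreasing in $y$. In the theory of paired comparisons this is called strong stochastic transitivity. The class contains the Bradley--Terry and Thurstone models, and it contains every $\cU_z$. The idea of the next proof is to compare $W$ with a staircase matrix whose eigenvalues are real. Such matrices are familiar from the study of unit interval orders; see \cite{SR}.

\begin{theorem}\label{thm:monotone}
Every monotone tournament kernel satisfies \eqref{eq:conj}.
\end{theorem}

\begin{proof}
Let $M$ be the $n\times n$ matrix in which $M_{ij}$ is the average of $2W$ over $I_i\times I_j$. The corresponding step functions converge to $2W$ in $L^1$, so $n^{-k}\tr M^k\to2^kt(\sC_k,W)$. The entries $M_{ij}$ are non--increasing in $i$ and non--decreasing in $j$, and $M_{ii}=1$. It follows that the integers
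\[
 \psi_i=\Big\lceil\sum_{j<i}(1-M_{ij})\Big\rceil
\]
are non--decreasing and satisfy $0\leq\psi_i\leq i-1$. Define the matrix $N$ by $N_{ij}=\one_{\{j>\psi_i\}}$.

We first compare traces. The sum $\sum_{j\leq l}(1-M_{ij})$ is largest when $l=i$, so for every $l$,
\[
 \sum_{j\leq l}M_{ij}\geq\max\{l-\psi_i,0\}=\sum_{j\leq l}N_{ij}.
\]
Consequently $Mv\geq Nv$ for every non--negative non--increasing vector $v$, and $Nv$ is again such a vector. Let $\Pi_i$ be the projection onto the first $i-1$ coordinates, which also preserves this class of vectors. Induction gives $(M\Pi_i)^{k-1}\one\geq(N\Pi_i)^{k-1}\one$. Now count only the closed walks that visit their largest index $i$ exactly once. The step into $i$ comes from some $j<i$, and $M_{ji}\geq1=N_{ji}$. Therefore
\[
 \tr M^k\geq k\sum_i\big((M\Pi_i)^{k-1}\one\big)_i\geq k\sum_i\big((N\Pi_i)^{k-1}\one\big)_i=\tr N^k-O(n^{k-1}).
\]

The rows of $N$ are rows of the upper triangular matrix of ones, taken in order and possibly repeated. Hence all minors of $N$ are non--negative. By a theorem of Gantmacher and Krein \cite[Chapter 5]{Pi}, the eigenvalues of such a matrix are real and non--negative. Let $\alpha_1,\dots,\alpha_n$ be the eigenvalues of $N/n$. Then $\sum\alpha_i=1$ and
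\[
 n^2\sum_i\alpha_i^2=\tr N^2=n+2\sum_i(i-1-\psi_i)\geq2\sum_{j<i}M_{ij}-n\geq4\beta(W)n^2-O(n),
\]
where the last step uses the ordering $h(x)=x$. By Lemma \ref{lem:power}, $n^{-k}\tr N^k\geq g_k(\sum\alpha_i^2)$. Letting $n\to\infty$ completes the proof.
\end{proof}

Finally, the exponent of $\beta$ in \eqref{eq:conj} is correct for all kernels.

\begin{theorem}\label{thm:order}
For every tournament kernel $W$ and every $k\geq3$, we have $t(\sC_k,W)\geq\frac k4\,\beta(W)^{k-1}$.
\end{theorem}

\begin{proof}
Let $x$ be a vertex of minimum outdegree $d$ in a tournament $G$ on $n$ vertices. Let $S^+$ and $S^-$ be its outneighbourhood and inneighbourhood. A vertex of $S^+$ with $j$ inneighbours in $S^+$ has $d-1-j$ outneighbours there, and so it has more than $j$ outneighbours in $S^-$. For any $Z\subseteq V(G)\setminus\{x\}$, the number of edges that start in $Z$ and end in $S^-$ is therefore at least
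\[
 \binom{|Z\cap S^+|}{2}+\binom{|Z\cap S^-|}{2}\geq\frac{|Z|(|Z|-2)}{4}.
\]

Suppose that $d\geq3$. There are at least $(d-1)^{k-3}$ walks of length $k-3$ that start at $x$ and do not return to it. For each of them, apply the bound above to the set $Z$ of outneighbours of its last vertex, with $x$ left out. Since $|Z|\geq d-1$, we obtain at least $(d-3)^{k-1}/4$ closed walks of length $k$ that start at $x$ and visit it only once. By rotation, each of them gives $k$ homomorphisms $\sC_k\to G$.

Now delete $x$ and repeat, obtaining minimum outdegrees $d_1,\dots,d_n$. If the vertices are listed in the reverse order of deletion, there are $\sum d_i$ backward edges, so $\sum d_i\geq f(G)$. By convexity,
\[
 \hom(\sC_k,G)\geq\frac k4\sum_i\max\{d_i-3,0\}^{k-1}\geq\frac{kn}{4}\max\{f(G)/n-3,0\}^{k-1}.
\]
Divide by $n^k$ and let $G\to W$.
\end{proof}

\end{document}
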